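# The sharp entropy–exponent decomposition for $C^r$ maps with one expanding direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_k\to f$ be $C^r$ maps of the interval or the circle, $1<r\le\infty$, with invariant measures $\nu_k\to\mu$ whose entropies and Lyapunov exponents converge. We show that $\mu=\beta\mu_1+(1-\beta)\mu_0$, where
$$\lim h(\nu_k)\le \beta h(\mu_1)+\tau,\qquad \lim\lambda^+(\nu_k)=\beta\lambda^+(\mu_1)+\tau,\qquad 0\le\tau\le(1-\beta)\lambda^+(\mu_0)/r .$$
Conversely, for measures on affine horseshoes, every pair of limits allowed by these relations occurs for some $C^r$ interval map. This is the optimal form of a theorem of Delplanque and Li. In particular, the threshold for entropic continuity of the exponent at an ergodic measure is $h(\mu)>\lambda^+(\mu)/r$. The decomposition holds in every dimension, with arbitrary critical sets, for measures with at most one positive exponent.

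## 1. Introduction

### 1.1 Setting

Let $M$ be $[0,1]$ or a closed Riemannian manifold. Let $1<r\le\infty$, with $1/\infty=0$. Maps $f_k:M\to M$ converge to $f$ *$C^r$-weakly* if they converge in $C^1$ and are bounded in $C^r$ (in every $C^s$, $s<\infty$, when $r=\infty$). The maps need not be invertible. Put
$$\lambda_f^+(x)=\limsup_n\tfrac1n\log^+\|Df^n(x)\|,\qquad R(f)=\lim_n\tfrac1n\log^+\|Df^n\|_\infty .$$
Let $h_f(x)$ be the entropy of the ergodic measure for which $x$ is generic, or $0$ if there is none. For a finite invariant measure $m$ write
$$h(m)=h_f(m)=\int h_f(x)\,dm,\qquad \lambda^+(m)=\lambda_f^+(m)=\int\lambda^+_f(x)\,dm .$$
For a probability, $h(m)$ is the Kolmogorov–Sinai entropy and $\lambda^+(m)\le R(f)$.

We say that $m$ has *index at most one* if $m$-almost every point has at most one positive Lyapunov exponent, counted with multiplicity. Ruelle's inequality [R1] then gives $h_f(x)\le\lambda_f^+(x)$ almost everywhere. Our standing hypothesis is the following.

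> **(S)** $f_k\to f$ $C^r$-weakly. The $f_k$-invariant probabilities $\nu_k$ converge weak-$*$ to $\mu$. The measures $\nu_k$ and $\mu$ have index at most one. The limits $h=\lim h_{f_k}(\nu_k)$ and $\lambda=\lim\lambda^+_{f_k}(\nu_k)$ exist.

The two limits always exist along a subsequence. The index condition is automatic in dimension one, and in any dimension if $\|\wedge^2Df_k\|\le1$.

It also holds if $f_k,f$ are surface diffeomorphisms and the $\nu_k$ are ergodic with positive entropy. For $\nu_k$, apply Ruelle's inequality to $f_k^{-1}$. For $\mu$, recall that an ergodic measure with two positive exponents is carried by one of the countably many hyperbolic periodic sources [KH, Supplement]. Each source has an open neighbourhood that $f_k^{-1}$ attracts to a periodic orbit for large $k$. This neighbourhood is $\nu_k$-null, hence $\mu$-null.

### 1.2 Previous results

Buzzi, Crovisier and Sarig [BCS] treated ergodic measures of $C^\infty$ surface diffeomorphisms with $h>0$. They found a decomposition $\mu=\beta\mu_1+(1-\beta)\mu_0$ with $\lambda=\beta\lambda^+(\mu_1)$ and $h\le\beta h(\mu_1)$. Buzzi [Bz] proved the resulting inequalities sharp. For $C^r$ surface diffeomorphisms, Burguet [B3] obtained $h\le\beta h(\mu_1)+(1-\beta)\alpha$ for any $\alpha>R(f)/r$.

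In dimension one, Dobbs and Todd [DT] and Li [Li] proved related results under assumptions on the critical set. The best general decomposition is due to Delplanque and Li [DL1, Theorem 1.1]. If $h_{\rm top}(f)>0$, the $\nu_k$ are ergodic and $\alpha>R(f)/r$, there is a decomposition in which $\mu_1$ has positive exponent almost everywhere and
$$h\le\beta h(\mu_1)+(1-\beta)\alpha,\qquad \lambda\ge\beta\lambda^+(\mu_1).\tag{1.1}$$
They remark that they could obtain only an inequality for the exponent. Their extension to expanding measures in higher dimension [DL2] also gives an inequality. Burguet, Liao and Tong [BLT] prove entropic continuity of the sum of positive exponents for $C^\infty$ diffeomorphisms, above a global entropy threshold.

A second known estimate is
$$h\le h(\mu)+\frac{\lambda^+(\mu)-\lambda}{r-1}.\tag{1.2}$$
It is due to Downarowicz and Maass [DM] on the interval and to Burguet [B1] on surfaces. See [LTTY] for later developments.

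### 1.3 New results

**Theorem A.** *Assume* (S). *There are $f$-invariant probabilities $\mu_0,\mu_1$ and numbers $\beta\in[0,1]$ and $\tau$ such that $\mu=\beta\mu_1+(1-\beta)\mu_0$ and:*

1. *if $\beta>0$, then $\lambda_f^+(x)>0$ for $\mu_1$-almost every $x$;*
2. $h\le\beta h(\mu_1)+\tau$;
3. $\lambda=\beta\lambda^+(\mu_1)+\tau$;
4. $0\le\tau\le(1-\beta)\lambda^+(\mu_0)/r$.

*If $\lambda>\lambda^+(\mu)/r$, then $\beta>0$ and one can take $\tau=(1-\beta)\lambda^+(\mu_0)/r$.*

This implies both (1.1) and (1.2), and it improves (1.1) in three ways.

- The global constant $\alpha>R(f)/r$ is replaced by $\lambda^+(\mu_0)/r$, which depends only on the limit measure.
- The exponent is given by an equality, with the same correction $\tau$ as the entropy. For $r=\infty$ it reads $\lambda=\beta\lambda^+(\mu_1)$, the equality missing in [DL1].
- Ergodicity, positive topological entropy and dimension one are not needed. In particular the entropy bound of [B3] for surfaces is sharpened too.

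For ergodic measures of $C^\infty$ surface diffeomorphisms, Theorem A is the theorem of [BCS].

There is a converse. An *affine horseshoe* consists of a closed interval $L\subset(0,1)$, disjoint closed intervals $I_1,\dots,I_p\subset L$ with $p\ge2$, and a map $F$ sending each $I_j$ affinely onto $L$.

**Theorem B.** *Let $1<r\le\infty$, and let $\mu_0,\mu_1$ be any invariant probabilities of an affine horseshoe $F$. Suppose that*
$$\beta\in[0,1],\qquad0\le\tau\le(1-\beta)\lambda^+(\mu_0)/r,\qquad0\le h\le\beta h(\mu_1)+\tau .$$
*Then $F$ extends to a $C^r$ map $f$ of $[0,1]$ that has ergodic measures $\nu_k\to\beta\mu_1+(1-\beta)\mu_0$ with $h(\nu_k)\to h$ and $\lambda^+(\nu_k)\to\beta\lambda^+(\mu_1)+\tau$.*

So Theorem A is optimal, even for ergodic measures of a single interval map. For example, let $\mu$ be ergodic with entropy $H$ and exponent $\Lambda>0$. Then $(\lambda,h)$ lies in the convex hull of
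$$(0,0),\qquad(\Lambda/r,\Lambda/r),\qquad(\Lambda,H),\qquad(\Lambda,0),$$
and every point of this polygon occurs when $\mu$ lives on an affine horseshoe.

**Corollary C.** *For $t\in\mathbb R$ put*
$$\Phi_t(f,\mu)=\int\max\Big\{h_f(x)-t\lambda_f^+(x),\ (1-t)^+\frac{\lambda_f^+(x)}r\Big\}\,d\mu .$$
*Under* (S), *$\limsup\Phi_t(f_k,\nu_k)\le\Phi_t(f,\mu)$. In particular, taking $t=0$,*
$$h\le\int\max\{h_f(x),\lambda_f^+(x)/r\}\,d\mu .$$

The case $t=-1/(r-1)$ is (1.2).

**Corollary D.** *Assume* (S).

(a) *If $1/r\le d\le1$ and $h_f(x)\ge d\,\lambda_f^+(x)$ for $\mu$-almost every $x$, then*
$$h(\mu)-h\ \ge\ \frac{d-1/r}{1-1/r}\,\big(\lambda^+(\mu)-\lambda\big)\ \ge\ 0 .$$

(b) *Suppose that $h_f(x)>\lambda_f^+(x)/r$ for $\mu$-almost every $x$ with $\lambda^+_f(x)>0$. If $h=h(\mu)$, then $\lambda=\lambda^+(\mu)$.*

(c) *If $h=\lambda>\lambda^+(\mu)/r$, then $\mu$ has a nonzero invariant component with positive exponent that satisfies the entropy formula $h(\mu_1)=\lambda^+(\mu_1)$.*

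In [DL1] and [B3], upper semicontinuity of entropy and entropic continuity of the exponent require entropy at least $R(f)/r$. Part (c) appears in [DL1] for $r=\infty$.

Parts (a) and (b) are sharp. Take an ergodic $\mu$ on an affine horseshoe, where any ratio $d=H/\Lambda\in[0,1)$ can be arranged. Theorem B with $\beta=0$ gives $\lambda=\Lambda/r$ and any $h\in[0,\Lambda/r]$. Thus equality can hold in (a), upper semicontinuity can fail if $d<1/r$, and the conclusion of (b) can fail if $d\le1/r$.

**Corollary E.** *Let $f$ be a $C^r$ map of the interval or circle, $\varphi$ a continuous function, and $t\in\mathbb R$. With suprema over invariant probabilities, put*
$$P=\sup_m\Big(h(m)+\int\varphi\,dm-t\lambda^+(m)\Big),\qquad P_*=\sup_m\Big(\int\varphi\,dm+(1-t)^+\frac{\lambda^+(m)}r\Big).$$
*Suppose that $P>P_*$, and let $\nu_k\to\mu$ be a maximizing sequence for $P$. Then $\mu$ attains $P$ and has positive exponent almost everywhere. Moreover $h(\nu_k)\to h(\mu)$ and $\lambda^+(\nu_k)\to\lambda^+(\mu)$.*

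For $\varphi=0$ and $t=0$ this contains the known results on existence of maximal measures and continuity of their exponents [B2, DL1]. For $r=\infty$ and $\varphi=0$ it gives a geometric equilibrium state whenever $P>0$, whatever the critical set.

### 1.4 Method

We follow a small piece of curve along each orbit and record a bound $s_i\in[0,1]$ for its size. This bound obeys a recursion $s_{i+1}=\min\{1,s_i\Psi\}$, where $\Psi$ is continuous even at critical points. We can therefore pass to a limiting stationary process. The measure $\beta\mu_1$ comes from the part of that process where $s>0$. A telescoping identity then gives the exponent exactly.

Several ideas come from earlier work. Lemma 1 is in the spirit of Newhouse [N]. Lemma 2 is a version of Burguet's refinement of Yomdin's reparametrization [B3, Lemma 12]. The recursion is Lindley's recursion from queueing theory, and the times with $s_i=1$ play the role of the hyperbolic times of [B3, DL1]. The loss of mass to $\{s=0\}$ resembles escape of mass in the Hofbauer tower [DT]. The passage to non-ergodic measures follows [DM]. Theorem B uses the oscillation mechanism of Misiurewicz and of Downarowicz and Newhouse [DN].

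## 2. Preliminaries

Besides the theorems of Birkhoff and Kingman, we use the one-sided Oseledets theorem for possibly singular matrices [R2] and two facts about entropy.

**Brin–Katok [BK].** Let $\nu$ be an ergodic measure of finite entropy for a continuous map of a compact metric space, and let $B_n(x,\delta)$ denote the Bowen ball. Then, almost everywhere,
$$\lim_{\delta\to0}\liminf_n-\tfrac1n\log\nu(B_n(x,\delta))=h(\nu).$$

**Misiurewicz's inequality [W, proof of Theorem 8.6].** Let $T$ be a measurable map, $\pi$ a probability, and $\mathcal R$ a finite partition. Put $\mathcal R^n=\bigvee_{i<n}T^{-i}\mathcal R$ and $\bar\pi=\frac1n\sum_{i<n}T^i_*\pi$. For $1\le p\le n$,
$$\tfrac1nH_\pi(\mathcal R^n)\le\tfrac1pH_{\bar\pi}(\mathcal R^p)+\tfrac{2p}n\log\#\mathcal R.\tag{2.1}$$

**Reduction to Euclidean space.** Until the end of Section 5, $r$ is finite. If $M$ is closed, embed it in $\mathbb R^N$. Compose each map with a tubular retraction and multiply by a cutoff function equal to $1$ near $M$. This changes neither the dynamics on $M$ nor its exponents, except for adding exponents $-\infty$. If $M=[0,1]$, extend the maps to $\mathbb R$ by higher-order reflection and a cutoff. Both operations preserve $C^r$-weak convergence.

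We may thus work with maps $g:\mathbb R^N\to\mathbb R^N$ of finite $C^r$ norm and with invariant measures carried by $M$. Fix a closed ball $X$ containing the images of all the maps and the $1$-neighbourhood of $M$. A *segment* is an affine map $\gamma:[0,1]\to\mathbb R^N$ with $|\gamma'|=1$. We write $\gamma_i=g^i\circ\gamma$. A set $S\subset[0,1]$ is *$(n,\delta)$-separated* if $\max_{i<n}|\gamma_i(t)-\gamma_i(t')|\ge\delta$ for all distinct $t,t'\in S$.

## 3. A segment that carries the entropy

**Lemma 1.** *Let $\nu$ be $g$-ergodic with exactly one positive exponent $\chi$. Let $\mathcal F\subset C(X)$ be finite and let $\eta>0$. There is $\delta>0$ such that, for every large $n$, there are a segment $\gamma$ and a nonempty finite set $S\subset\gamma^{-1}(X)$ with the following properties.*

(a) *$S$ is $(n,\delta)$-separated and $\#S\ge e^{n(h(\nu)-\eta)}$.*

(b) *$\big|\log|\gamma_j'(t)|-j\chi\big|\le\eta n$ for $t\in S$ and $0\le j\le n$.*

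(c) *$\big|\sum_{i<j}\varphi(\gamma_i(t))-j\int\varphi\,d\nu\big|\le\eta n$ for $t\in S$, $0\le j\le n$ and $\varphi\in\mathcal F$.*

*Proof.* Let $\alpha_0=\min(1,r-1)$. Let $K\ge1$ bound $\|Dg\|$ and the $\alpha_0$-Hölder constant of $Dg$. Fix $\zeta>0$ with $\zeta\,(2+N(4+6/\alpha_0))\le\eta$, and write $E=e^{\zeta n}$.

*Step 1: linear estimates.* For almost every $x$, the vectors with nonpositive exponent form a hyperplane $V(x)$. It depends measurably on $x$, and $Dg(x)V(x)\subset V(gx)$. Put $x_i=g^ix$ and $L_i=Dg(x_i)$. Let $\xi_i$ be a unit normal to $V(x_i)$, and put $d_i=\langle L_i\xi_i,\xi_{i+1}\rangle$. Then $|d_i|=d(x_i)$ for a bounded measurable function $d$.

The nonnegative subadditive functions $\phi_p(x)=\log^+\|Dg^p(x)|_{V(x)}\|$ satisfy $\frac1p\int\phi_p\,d\nu\to0$. Choose $p$ with $\int\phi_p\,d\nu<p\zeta/2$. Cut an orbit into blocks of length $p$ and average over the $p$ possible offsets. For $0\le i\le j\le n$ this gives
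$$\phi_{j-i}(x_i)\le\tfrac1p\sum_{u<n}\phi_p(x_u)+2p\log K .$$
By Birkhoff's theorem the right side is at most $\zeta n$ for almost every $x$ and large $n$.

Consider any sequence $z_{i+1}=L_iz_i+F_i$, $0\le i<n$, and put $p_i=\langle z_i,\xi_i\rangle$. Projecting onto $\xi_{i+1}$ and onto $V(x_{i+1})$, and using the bound just obtained, we get
$$p_{i+1}=d_ip_i+\langle F_i,\xi_{i+1}\rangle,\qquad |z_j|\le|p_j|+E\Big(|z_0|+\sum_{i<j}(K|p_i|+|F_i|)\Big).\tag{3.1}$$

Let $P_j=|d_0\cdots d_{j-1}|$, with $P_0=1$, and let $\ell=\int\log d\,d\nu$. Since $P_n\le\|Dg^n(x)\|$, we have $\ell\le\chi$. Taking $F_i=0$ in (3.1) gives $\chi\le\zeta+\max(\ell,0)$. This holds for arbitrarily small $\zeta$, so $\ell=\chi$. Hence, for almost every $x$ and large $n$,
$$|\log P_j-j\chi|\le\zeta n/2,\quad\text{and so}\quad P_i\le EP_j\qquad(0\le i\le j\le n).\tag{3.2}$$

Choose $\delta>0$ and $\Gamma\subset M$ with $\nu(\Gamma)\ge\frac12$ such that the following hold for all $x\in\Gamma$ and all $n$ beyond a common threshold:

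- the estimates (3.1) and (3.2);
- the estimate (c) for the orbit of $x$, with $\zeta$ in place of $\eta$;
- the bound $\nu(B_n(x,2\delta))\le e^{-n(h(\nu)-\zeta)}$.

*Step 2: shadowing from a line.* Put $\varrho=E^{-6/\alpha_0}$. Let $x\in\Gamma$, let $e$ be a coordinate vector with $|\langle e,\xi_0\rangle|\ge N^{-1/2}$, and let $|y_0-x|\le E^{-4}\varrho$. We claim that, for large $n$, some $y\in y_0+\mathbb Re$ satisfies $|g^iy-x_i|\le\varrho$ for all $0\le i\le n$.

Given $(F_i)_{i<n}$, the linear problem
$$z_{i+1}=L_iz_i+F_i,\qquad z_0\in y_0-x+\mathbb Re,\qquad p_n=0$$
has a unique solution, which is affine in $(F_i)$. Indeed,
$$p_i=-\sum_{j=i}^{n-1}\frac{\langle F_j,\xi_{j+1}\rangle}{d_i\cdots d_j},$$
and $p_0$ determines $z_0$. We have $|p_i|\le nE\max_j|F_j|$ by (3.2), and $|z_0|\le2\sqrt N(|y_0-x|+|p_0|)$. For large $n$, (3.1) therefore gives
$$\max_j|z_j|\le E^3\big(|y_0-x|+\max_j|F_j|\big).$$

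Now take $(\tilde z_i)_{i\le n}$ with $|\tilde z_i|\le\varrho$, and set $F_i=g(x_i+\tilde z_i)-x_{i+1}-L_i\tilde z_i$. Then $|F_i|\le KE^{-6}\varrho$. The corresponding solution satisfies $|z_j|\le(E^{-1}+KE^{-3})\varrho\le\varrho$. By Brouwer's theorem the map $\tilde z\mapsto z$ has a fixed point. For this fixed point $g(x_i+z_i)=x_{i+1}+z_{i+1}$, so $y=x+z_0$ proves the claim.

*Step 3: growth of $e$.* Now apply (3.1) to $z_j=Dg^j(y)e$. Here $F_j=(Dg(g^jy)-L_j)z_j$, so $|F_j|\le KE^{-6}|z_j|$. We show by induction that $|z_j|\le E^3P_j$. Suppose this holds for all indices less than $j$. For $i\le j$,
$$\Big|\frac{p_i}{d_0\cdots d_{i-1}}-p_0\Big|\le\sum_{u<i}\frac{|F_u|}{P_{u+1}}\le nKE^{-2}\le\frac1{2\sqrt N}.$$
Hence $P_i/(2\sqrt N)\le|p_i|\le2P_i$. By (3.1) and (3.2),
$$|z_j|\le2P_j+E^2(1+3Kn)P_j\le E^3P_j ,$$
which completes the induction. Since also $|z_j|\ge|p_j|$, we obtain $\big|\log|z_j|-j\chi\big|\le4\zeta n$ for all $j\le n$.

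*Step 4: choice of the segment.* A maximal $(n,2\delta)$-separated subset of $\Gamma$ has at least $\frac12e^{n(h(\nu)-\zeta)}$ points. Fix an $E^{-4}\varrho$-dense subset of $X$ with $O((E^4/\varrho)^N)$ points. To each of the separated points $x$ assign a pair $(y_0,e)$ as in Step 2, with $y_0$ in this subset. By the choice of $\zeta$, some pair is assigned to at least $e^{n(h(\nu)-\eta)}$ points when $n$ is large.

The corresponding points $y$ lie on the segment $\gamma(t)=y_0+(t-\frac12)e$. Let $S$ be their set of parameters. It is $(n,\delta)$-separated once $2\varrho\le\delta$. Step 3 gives (b), and uniform continuity gives (c). ∎

## 4. Covering curves

For $x\in\mathbb R^N$ and a unit vector $v$ define
$$a_g(x)=\log^+\|Dg(x)\|,\qquad b_g(x,v)=a_g(x)-\log|Dg(x)v|\in[0,\infty],$$
$$\Psi_g(x,v)=\exp\Big(a_g(x)-\frac r{r-1}b_g(x,v)\Big)=|Dg(x)v|^{\frac r{r-1}}\,e^{-\frac{a_g(x)}{r-1}} .$$
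The function $\Psi_g$ is bounded and continuous. It depends continuously on $g\in C^1$ in the uniform norm.

Write $r=l+1+\alpha$, with $l\ge0$ an integer and $0<\alpha\le1$. For a function $w$ on a compact interval $J$ put
$$[w]_J=|J|^{r-1}\,\mathrm{Hol}_\alpha\big(w^{(l)}|_J\big),$$
where $\mathrm{Hol}_\alpha$ is the $\alpha$-Hölder constant. We allow $J$ to be a point, with $[w]_J=0$. A $C^r$ curve $\sigma$ is *tame on $J$* if
$$\min_J|\sigma'|>0,\qquad[\sigma']_J\le\min_J|\sigma'|,\qquad\operatorname{diam}\sigma'(J)\le\tfrac12\min_J|\sigma'| .$$
Put $\operatorname{size}(\sigma,J)=|J|\max_J|\sigma'|$. Both notions are invariant under affine changes of parameter, and tameness passes to subintervals. A tame curve satisfies
$$\max_J|\sigma'|\le\tfrac32\min_J|\sigma'|,\qquad|\sigma(t)-\sigma(t')|\ge\tfrac12|t-t'|\max_J|\sigma'|.\tag{4.1}$$
The second inequality holds because every average of $\sigma'$ is within $\operatorname{diam}\sigma'(J)$ of every value of $\sigma'$.

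**Lemma 2.** *There is $C_0=C_0(r,N)\ge1$ such that for every $K$ there is $\varepsilon\in(0,1]$ with the following property. Let $\|g\|_{C^r}\le K$, and let $\sigma$ be tame on $J$ with size at most $\varepsilon$. Write $b(t)$ and $\Psi(t)$ for the values of $b_g$ and $\Psi_g$ at $(\sigma(t),\sigma'(t)/|\sigma'(t)|)$. For each integer $B\ge0$, the set $Z=\{t\in J:B\le b(t)<B+1\}$ is covered by at most $C_0e^{B/(r-1)}$ compact intervals $J'\subset J$ such that $g\circ\sigma$ is tame on $J'$ and*
$$\operatorname{size}(g\circ\sigma,J')\le\Psi(t)\operatorname{size}(\sigma,J)\qquad\text{for all }t\in J'\cap Z .$$

*Proof.* The case of a point is trivial, so assume $J=[0,1]$. The constants $C,C_1,c$ below depend only on $r$ and $N$. Let $U=\max|\sigma'|\le\varepsilon$. Tameness and interpolation give $\|\sigma'\|_{C^{l,\alpha}}\le CU$.

Put $G=Dg\circ\sigma$. The chain rule gives
$$\|G-G(0)\|_{C^{l,\alpha}}\le CK\,U^{\min(1,r-1)} .$$
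For $l=0$ this is the Hölder continuity of $Dg$. For $l\ge1$, every term in a derivative of $G$ contains a derivative of $\sigma$ as a factor. Choose $\varepsilon$ so that the right side is at most $1$.

Let $D=\max(1,\|G(0)\|)$, $a(t)=a_g(\sigma(t))$ and $w=(g\circ\sigma)'=G\sigma'$. Then
$$D/2\le e^{a(t)}\le2D,\qquad[w]_J\le C_1DU .$$
Put $W=De^{-B}U$. Since $|w|=e^{a-b}|\sigma'|$, we have $W/9\le|w|\le2W$ on $Z$.

Fix $c>0$ with $C_1c^{r-1}\le1/200$ and $\frac32ce^{1/(r-1)}\le1$. Cut $J$ into $\lceil c^{-1}e^{B/(r-1)}\rceil$ equal intervals $I$. On each of them $[w]_I\le W/200$. So a Taylor polynomial $P$ of degree at most $l$ satisfies $|w-P|\le W/200$ on $I$.

Cover the ball of radius $3W$ about $0$ by a number, depending only on $N$, of closed balls of diameter $W/200$. The preimage of each ball under $P|_I$ is defined by one polynomial inequality of degree at most $2l$. It is therefore a union of at most $2l+1$ compact intervals. Keep those intervals $J'$ that meet $Z$. They cover $Z$, and their total number is at most $C_0e^{B/(r-1)}$.

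On each $J'$ we have
$$\operatorname{diam}w(J')\le\frac{3W}{200},\qquad\min_{J'}|w|\ge\frac W9-\frac{3W}{200}\ge\frac W{12},\qquad[w]_{J'}\le\frac W{200}.$$
So $g\circ\sigma$ is tame on $J'$. Finally, for $t\in J'\cap Z$,
$$\operatorname{size}(g\circ\sigma,J')\le ce^{-\frac B{r-1}}\cdot\tfrac32e^{a(t)-b(t)}U\le e^{a(t)-b(t)-\frac{b(t)}{r-1}}U=\Psi(t)U .\qquad∎$$

Let $\gamma$ be a segment, and let $t$ satisfy $\gamma_n'(t)\ne0$. For $0\le i\le n$ put $x_i=\gamma_i(t)$ and $v_i=\gamma_i'(t)/|\gamma_i'(t)|$. Define $s_i=s_i(t)\in(0,1]$ by $s_0=1$ and the last of the following relations:
$$x_{i+1}=g(x_i),\qquad Dg(x_i)v_i=|Dg(x_i)v_i|\,v_{i+1},\qquad s_{i+1}=\min\{1,\,s_i\Psi_g(x_i,v_i)\}.\tag{4.2}$$

**Lemma 3.** *Let $g$ and $\varepsilon$ be as in Lemma 2. Let $S'\subset[0,1]$ be a finite $(n,\delta)$-separated set on which $\gamma_n'\neq0$. Suppose that for each $i<n$:*

- *$\lfloor b_g(x_i,v_i)\rfloor$ takes a constant value $B_i$ on $S'$;*
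- *either $s_i<1$ on all of $S'$, or $\operatorname{diam}\gamma_i(S')\le\varepsilon/2$.*

*Then*
$$\#S'\le\lceil1/\varepsilon\rceil\,(1+1/\delta)\,C_0^n\exp\Big(\frac1{r-1}\sum_{i<n}B_i\Big).$$

*Proof.* We construct successively finer covers $\mathcal J_0,\dots,\mathcal J_{n-1}$ of $S'$ by compact intervals that meet $S'$. For $J\in\mathcal J_i$, the curve $\gamma_i$ will be tame on $J$, with
$$\operatorname{size}(\gamma_i,J)\le\varepsilon s_i(t)\qquad\text{for all }t\in J\cap S'.\tag{4.3}$$
For $\mathcal J_0$, cut $[0,1]$ into $\lceil1/\varepsilon\rceil$ equal pieces and keep those that meet $S'$.

Given $J\in\mathcal J_i$, apply Lemma 2 with $B=B_i$. This covers $J\cap S'$ by at most $C_0e^{B_i/(r-1)}$ intervals $J'$ that meet $S'$. On each of them $\gamma_{i+1}$ is tame, with size at most $\varepsilon s_i\Psi_g(x_i,v_i)$ for every $t\in J'\cap S'$.

If $s_{i+1}<1$ on $S'$, this is (4.3) at time $i+1$. Otherwise replace $J'$ by the convex hull of $J'\cap S'$. The images of its endpoints under $\gamma_{i+1}$ are within $\varepsilon/2$ of each other. By (4.1) the size is now also at most $\varepsilon$, so (4.3) holds again.

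If $J\in\mathcal J_{n-1}$, then $\operatorname{size}(\gamma_i,J)\le1$ for every $i<n$. Distinct points of $J\cap S'$ are therefore at least $\delta|J|$ apart, and $\#(J\cap S')\le1+1/\delta$. ∎

## 5. The estimate for one iterate

**Proposition 4.** *Assume* (S) *for maps $g_k\to g$ as in Section 2, with $r<\infty$, $\lambda>0$ and each $\nu_k$ ergodic. Put $A=\int a_g\,d\mu$. There is a $g$-invariant measure $m\le\mu$ such that*
$$0\le\lambda^+(m)-\frac{(r\lambda-A)^+}{r-1}\le\frac{A-\lambda^+(\mu)}{r-1},\tag{5.1}$$
$$h\le h(m)+\frac{A-\lambda}{r-1}+\log\big(eC_0(1+A)\big).\tag{5.2}$$

*Proof.* *Step 1: the limit process.* Let $(\varphi_j)$ be dense in $C(X)$. For large $k$, apply Lemma 1 to $(g_k,\nu_k)$ with $\eta=1/k$ and $\mathcal F=\{a_{g_k},\varphi_1,\dots,\varphi_k\}$. This gives $\delta_k$. Choose $n=n_k\ge k$ large enough for the lemma and such that $\log(1+1/\delta_k)\le n/k$. We obtain a segment and a set $S_k$.

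Let $\Omega=(X\times\mathbb S^{N-1}\times[0,1])^{\mathbb N}$, a compact space with shift $T$. To $t\in S_k$ attach the sequence $(x_i,v_i,s_i)_{i\le n}$ defined with $g_k$, continued constantly after time $n$. Let $\pi_k$ be the law of this sequence when $t$ is uniform in $S_k$. Along a subsequence,
$$\mathbb P_k=\frac1n\sum_{i<n}T^i_*\pi_k\ \longrightarrow\ \mathbb P .$$

The probability $\mathbb P$ is $T$-invariant. By Lemma 1(c), its $x_0$-marginal is $\mu$. Both sides of each relation in (4.2) are continuous in the coordinates and in $g\in C^1$. Hence (4.2) holds for $g$, $\mathbb P$-almost surely, for every $i$.

By (4.2), $s_0=0$ implies $s_1=0$. These two events have the same probability. So $\Omega_1=\{s_0>0\}$ is invariant modulo null sets. Define
$$m=(x_0)_*\big(\mathbb P|_{\Omega_1}\big).$$
This measure is $g$-invariant and $m\le\mu$.

*Step 2: the exponent.* Consider the continuous function $c=\log^+(s_0\Psi_g(x_0,v_0))$ on $\Omega$. We compute its integral in two ways.

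First fix $t\in S_k$. Put $\psi_i=\log\Psi_{g_k}(x_i,v_i)$ and $c_i=(\log s_i+\psi_i)^+$. Write $\Sigma_j=\sum_{i<j}\psi_i$ and $\Theta_j=\sum_{i<j}c_i$. The recursion reads
$$\log s_{i+1}=\log s_i+\psi_i-c_i.\tag{5.3}$$
Thus $\log s_j=\Sigma_j-\Theta_j$, and $\Theta_{j+1}=\max(\Theta_j,\Sigma_{j+1})$. It follows that $\Theta_n=\max_{0\le j\le n}\Sigma_j$. By Lemma 1(b) and (c), uniformly in $t\in S_k$ and $j\le n$ as $k\to\infty$,
$$(r-1)\Sigma_j=r\log|\gamma_j'(t)|-\sum_{i<j}a_{g_k}(x_i)=j(r\lambda-A)+o(n).$$
Average $\Theta_n/n$ over $t$ and use the uniform convergence $\Psi_{g_k}\to\Psi_g$. This gives
$$\int c\,d\mathbb P=\frac{(r\lambda-A)^+}{r-1}.\tag{5.4}$$

Next work with $\mathbb P$. Let $\bar\phi,\bar a,\bar c$ be the Birkhoff limits of $\log|Dg(x_0)v_0|$, $a_g(x_0)$ and $c$. The first exists in $[-\infty,\infty)$ because the function is bounded above. Almost surely on $\Omega_1$, all $s_i$ are positive, so (5.3) holds for $g$. Also $\limsup_j s_j>0$ there, by Poincaré recurrence. Summing (5.3) therefore gives
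$$(r-1)\bar c=r\bar\phi-\bar a\qquad\text{almost surely on }\Omega_1.\tag{5.5}$$

Since $\bar c\ge0$ and $\bar a\ge\lambda_g^+(x_0)$, we get $\bar\phi\ge\lambda_g^+(x_0)/r$. By (4.2), $\bar\phi=\lim\frac1j\log|Dg^j(x_0)v_0|$ is a Lyapunov exponent at $x_0$. If $\lambda_g^+(x_0)>0$, then $\bar\phi$ is positive, and it equals $\lambda_g^+(x_0)$ because $\mu$ has index at most one. If $\lambda_g^+(x_0)=0$, then $0\le\bar\phi\le\lambda^+_g(x_0)=0$. So $\bar\phi=\lambda^+_g(x_0)$ almost surely on $\Omega_1$.

The function $c$ vanishes off $\Omega_1$. Integrating (5.5) over $\Omega_1$ and rearranging, we obtain
$$\lambda^+(m)-\int c\,d\mathbb P=\frac1{r-1}\Big(\int a_g\,dm-\lambda^+(m)\Big).$$
Every invariant measure $m'$ satisfies $\int a_g\,dm'\ge\lambda^+(m')$. Applying this to $m$ and to $\mu-m$ shows that the bracket lies between $0$ and $A-\lambda^+(\mu)$. With (5.4), this proves (5.1).

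*Step 3: the entropy.* Let $\varepsilon$ be given by Lemma 2 for $K=\sup_k\|g_k\|_{C^r}$. Let $\mathcal Q$ be a finite partition of $X$ into sets of diameter at most $\varepsilon/2$ with $\mu$-null boundaries. Choose $\theta\in(0,1)$ with $\mathbb P(s_0=\theta)=0$. Let $\mathcal R$ be the partition of $\Omega$ with atoms
$$\{s_0<\theta\}\qquad\text{and}\qquad\{s_0\ge\theta,\ x_0\in Q\},\quad Q\in\mathcal Q .$$
Its boundary is $\mathbb P$-null.

For $t\in S_k$, Lemma 1 gives
$$\sum_{i<n}b_{g_k}(x_i,v_i)=\sum_{i<n}a_{g_k}(x_i)-\log|\gamma_n'(t)|\le n\bar B_k,$$
where $\bar B_k=\int a_{g_k}d\nu_k-\lambda^+(\nu_k)+2/k\to A-\lambda$. The number of possible sequences $(\lfloor b_{g_k}(x_i,v_i)\rfloor)_{i<n}$ is thus at most
$$\binom{n+\lfloor n\bar B_k\rfloor}{n}\le\big(e(1+\bar B_k)\big)^n .$$

The points of $S_k$ that share such a sequence and an atom of $\mathcal R^n$ satisfy the hypotheses of Lemma 3. So each atom of $\mathcal R^n$ corresponds to at most
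$$\mathcal N_k=\lceil1/\varepsilon\rceil\,(1+1/\delta_k)\,\big(eC_0(1+\bar B_k)\big)^n\,e^{n\bar B_k/(r-1)}$$
points of $S_k$. The uniform distribution on $S_k$ has entropy $\log\#S_k$. Conditioning on $\mathcal R^n$ gives
$$\log\#S_k\le H_{\pi_k}(\mathcal R^n)+\log\mathcal N_k .$$
Divide by $n$ and apply Lemma 1(a) and (2.1). Letting $k\to\infty$ and then $p\to\infty$, we get
$$h\le h_T(\mathbb P,\mathcal R)+\frac{A-\lambda}{r-1}+\log\big(eC_0(1+A)\big).$$

Let $\mathcal R'$ have atoms $\{s_0=0\}$ and $\{s_0>0,\ x_0\in Q\}$, $Q\in\mathcal Q$. The entropy of a fixed partition is affine in the invariant measure, and $\mathcal R'$ is trivial off the invariant set $\Omega_1$. Hence $h_T(\mathbb P,\mathcal R')\le h(m)$.

Let $\mathcal S_\theta$ consist of $\{0<s_0<\theta\}$ and its complement. Since $\mathcal R'\vee\mathcal S_\theta$ refines $\mathcal R$,
$$h_T(\mathbb P,\mathcal R)\le h(m)+H_{\mathbb P}(\mathcal S_\theta).$$
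The last term tends to $0$ as $\theta\to0$, and $\mathbb P$ and $m$ do not depend on $\theta$. This proves (5.2). ∎

## 6. Proof of Theorem A and the corollaries

Put $\Lambda=\lambda^+(\mu)$. Let $\mathcal D$ be the set of $f$-invariant measures $m\le\mu$. Identified with their densities, they form a convex weakly compact subset of $L^2(\mu)$. On it, $h(m)$ and $\lambda^+(m)$ are weakly continuous, being integrals of bounded functions.

We first find $m\in\mathcal D$ and $\tau$ such that
$$h\le h(m)+\tau,\qquad\lambda=\lambda^+(m)+\tau,\qquad0\le\tau\le\lambda^+(\mu-m)/r.\tag{6.1}$$

**Ergodic $\nu_k$, finite $r$.** If $\lambda\le\Lambda/r$, take $m=0$ and $\tau=\lambda$, and use Ruelle's inequality. So assume $\lambda>\Lambda/r$.

Fix $q\ge1$. The measure $\nu_k$ is the average of finitely many $f_k^q$-ergodic measures, cyclically permuted by $f_k$. For $f_k^q$, each has entropy $qh(\nu_k)$ and exponents $q$ times those of $\nu_k$. Let $\nu_k'$ be one that minimizes the integral of $a_{f_k^q}$, and pass to a subsequence with $\nu'_k\to\mu'$.

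Then $\frac1q\sum_{j<q}f^j_*\mu'=\mu$. So $\mu'$ has index at most one and $\lambda^+_{f^q}(\mu')=q\Lambda$. By the choice of $\nu_k'$ and Kingman's theorem, $A_q=\int a_{f^q}\,d\mu'$ satisfies
$$q\Lambda\le A_q\le\int\log^+\|Df^q\|\,d\mu=q\Lambda+o(q).$$

Proposition 4, applied to $f_k^q\to f^q$ and $\nu_k'\to\mu'$, gives $m'\le\mu'$. Put $m_q=\frac1q\sum_{j<q}f_*^jm'\in\mathcal D$. Then $h_f(m_q)=h_{f^q}(m')/q$ and $\lambda_f^+(m_q)=\lambda_{f^q}^+(m')/q$. Divide (5.1) and (5.2) by $q$. Since $C_0$ does not depend on $q$, as $q\to\infty$ we get
$$\lambda^+(m_q)\to\frac{r\lambda-\Lambda}{r-1},\qquad h\le h(m_q)+\frac{\Lambda-\lambda}{r-1}+o(1).$$

Let $m\in\mathcal D$ be a limit point of $(m_q)$, and put $\tau=(\Lambda-\lambda)/(r-1)$. Then $h\le h(m)+\tau$, $\lambda=\lambda^+(m)+\tau$ and $\lambda^+(\mu-m)=r\tau$. This is (6.1).

**Ergodic $\nu_k$, $r=\infty$.** For each integer $s\ge2$, the finite case gives $(m_s,\tau_s)$ with $0\le\tau_s\le\Lambda/s$. Take a limit point as $s\to\infty$.

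**General $\nu_k$, and Corollary C.** Let
$$\mathcal Z(\mu)=\big\{(\lambda^+(m)+\tau,\ y):\ m\in\mathcal D,\ 0\le\tau\le\lambda^+(\mu-m)/r,\ y\le h(m)+\tau\big\}.$$
Thus (6.1) is solvable exactly when $(\lambda,h)\in\mathcal Z(\mu)$.

The maximum of $y-tx$ over $(x,y)\in\mathcal Z(\mu)$ is $\Phi_t(f,\mu)$. Indeed, maximizing over $y$ and $\tau$ leaves
$$h(m)-t\lambda^+(m)+(1-t)^+\lambda^+(\mu-m)/r .$$
This is largest when $m$ is the restriction of $\mu$ to the set where the first entry in the definition of $\Phi_t$ is the larger one.

The set $\mathcal Z(\mu)$ is the region below the graph of a concave upper semicontinuous function on $[0,\Lambda]$. By convex duality,
$$(x,y)\in\mathcal Z(\mu)\iff y-tx\le\Phi_t(f,\mu)\ \text{ for all }t\in\mathbb R.\tag{6.2}$$

For ergodic $\nu_k$, the cases already proved give $h-t\lambda\le\Phi_t(f,\mu)$ and $\lambda\le\Lambda$. Hence
$$\lim_k\Phi_t(f_k,\nu_k)=\max\{h-t\lambda,\ (1-t)^+\lambda/r\}\le\Phi_t(f,\mu).$$

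In general, use the ergodic decomposition to write $\nu_k=\mathbb E\,\rho_k$, where $\rho_k$ is a random $f_k$-ergodic measure. Every subsequence has a further subsequence along which the laws of $\rho_k$ converge. By Skorokhod's representation theorem we may then assume that $\rho_k\to\rho$ almost surely. The measure $\rho$ is $f$-invariant and $\mathbb E\rho=\mu$. Almost surely, $\rho$ and all $\rho_k$ have index at most one.

The ergodic case, applied along subsequences, gives $\limsup\Phi_t(f_k,\rho_k)\le\Phi_t(f,\rho)$ almost surely. The functionals $\Phi_t$ are integrals of uniformly bounded Borel functions. So Fatou's lemma yields
$$\limsup_k\Phi_t(f_k,\nu_k)=\limsup_k\mathbb E\,\Phi_t(f_k,\rho_k)\le\mathbb E\,\Phi_t(f,\rho)=\Phi_t(f,\mu).$$
This proves Corollary C. It also gives $h-t\lambda\le\Phi_t(f,\mu)$ for all $t$, so (6.1) follows from (6.2).

**End of the proof of Theorem A.** Restrict $m$ to $\{\lambda_f^+>0\}$. By Ruelle's inequality this changes no term of (6.1). Put $\beta=m(M)$, and let $\mu_1$ and $\mu_0$ be the normalizations of $m$ and $\mu-m$. If one of these measures vanishes, use $\mu$ in its place. This proves items 1–4.

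Suppose that $\lambda>\Lambda/r$. Then $m\ne0$ in every solution of (6.1). For $u\in[0,1]$, the pair
$$(m_u,\tau_u)=\big((1-u)m,\ \tau+u\lambda^+(m)\big)$$
satisfies the first two relations of (6.1), by Ruelle's inequality. The difference $\tau_u-\lambda^+(\mu-m_u)/r$ is nonpositive at $u=0$ and positive at $u=1$. So it vanishes for some $u<1$, which proves the last assertion. ∎

**Proof of Corollary D.** Take $(m,\tau)$ as in (6.1), with $m$ carried by $\{\lambda_f^+>0\}$. Put $\Lambda_0=\lambda^+(\mu-m)$ and $\Delta=\Lambda-\lambda=\Lambda_0-\tau\ge0$.

(a) The bound $\tau\le\Lambda_0/r$ gives $(1-1/r)\tau\le\Delta/r$. Therefore
$$h(\mu)-h\ge h(\mu-m)-\tau\ge d\Lambda_0-\tau=d\Delta-(1-d)\tau\ge\frac{d-1/r}{1-1/r}\,\Delta .$$

(b) If $h=h(\mu)$, then $h(\mu-m)\le\tau\le\Lambda_0/r$. The hypothesis forces $\Lambda_0=0$, and so $\Delta=0$.

(c) We have $m\neq0$. The equality $h=\lambda$ gives $\lambda^+(m)\le h(m)$, and Ruelle's inequality gives the reverse. ∎

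**Proof of Corollary E.** Apply Theorem A along any subsequence on which entropy and exponent converge. It gives
$$P\le\beta\Big(h(\mu_1)+\int\varphi\,d\mu_1-t\lambda^+(\mu_1)\Big)+(1-\beta)\int\varphi\,d\mu_0+(1-t)\tau\le\beta P+(1-\beta)P_* .$$
Hence $\beta=1$ and $\tau=0$. So $\mu$ has positive exponent almost everywhere, $\lambda=\lambda^+(\mu)$ and $h\le h(\mu)$. The definition of $P$ forces $h=h(\mu)$. ∎

## 7. Proof of Theorem B

The invariant Cantor set of $F$ is conjugate to a full shift. So $\mu_0$ has a generic point $z$ [Si]. Also, by Markov approximation, there are ergodic measures $\mu_{1,k}\to\mu_1$ with $h(\mu_{1,k})\to h(\mu_1)$. On the horseshoe, $\lambda^+(m)=\int\log|F'|\,dm$ is positive and continuous in the invariant probability $m$.

Choose a closed interval $Y\subset L$ disjoint from the $I_j$. Choose a $C^\infty$ extension $f_0:[0,1]\to(0,1)$ of $F$ with $f_0\equiv z$ on $Y$. Fix pairwise disjoint nondegenerate closed intervals $Y_k\subset Y$. Fix also a smooth $1$-periodic function $\omega$ that vanishes near the integers and maps some subinterval of $(0,1)$ affinely onto $[-1,1]$.

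Let $r_k=r$ if $r<\infty$, and $r_k=k$ otherwise. Choose $\beta_k\in(0,1)$ and $\tau_k\ge0$ with
$$\beta_k\to\beta,\qquad\tau_k\to\tau,\qquad r_k\tau_k<(1-\beta_k)\lambda^+(\mu_0).$$

**The perturbation on $Y_k$.** Fix $k$. The asymptotic notation below refers to $n\to\infty$. Put $n_1=\lfloor\beta_kn\rfloor$, $n_0=n-n_1$ and $\kappa=\lceil e^{n\tau_k}\rceil$. Let $J$ be the cylinder interval of generation $n_0$ containing $z$. Then $F^{n_0}$ maps $J$ affinely onto $L$, and $|J|=e^{-n_0\lambda^+(\mu_0)+o(n)}$. On $Y_k$ set
$$f(x)=z+|J|\,\omega\Big(\kappa\,\frac{x-\min Y_k}{|Y_k|}\Big).$$
This perturbation of $f_0$ is smooth and supported in the interior of $Y_k$. Its $C^{r_k}$ norm is $O(|J|\kappa^{r_k})$, which tends to $0$. The interval $Y_k$ contains $\kappa$ disjoint intervals that $f$ maps affinely onto $J$, with slope a fixed constant times $|J|\kappa$.

**The measure $\nu_k$.** By the Shannon–McMillan–Breiman and Birkhoff theorems, there is a nonempty family of $e^{n_1h(\mu_{1,k})+o(n)}$ cylinders of generation $n_1$ on which the empirical measures of length $n_1$ are uniformly $o(1)$-close to $\mu_{1,k}$.

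Choose one of the $\kappa$ intervals and one of these cylinders. They determine a subinterval of $Y_k$ that enters $J$ after one step, enters the cylinder after $n_0$ further steps, and is mapped by $f^{n+1}$ affinely onto $Y_k$. We obtain $e^{nH_k+o(n)}$ disjoint branches, where $H_k=\tau_k+\beta_kh(\mu_{1,k})$.

In the slope of a branch, the factor $|J|$ cancels against the slope $|L|/|J|$ of $F^{n_0}$. So every branch has slope of absolute value
$$\exp\big(n\tau_k+n\beta_k\lambda^+(\mu_{1,k})+o(n)\big).$$

Keep $e^{n\min(h,H_k)+o(n)}$ of the branches, and at least one. Take the uniform Bernoulli measure of $f^{n+1}$ on these branches, and let $\nu_k$ be the average of its images under $f^0,\dots,f^n$. Then $\nu_k$ is $f$-ergodic, and
$$h(\nu_k)=\min(h,H_k)+o(1),\qquad\lambda^+(\nu_k)=\tau_k+\beta_k\lambda^+(\mu_{1,k})+o(1).$$
Since $F$ is uniformly expanding, the empirical measures of length $n_0$ of all points of $J$ are $o(1)$-close to $\mu_0$. Hence $\nu_k$ is $o(1)$-close to $\beta_k\mu_{1,k}+(1-\beta_k)\mu_0$.

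**One map for all $k$.** Choose $n=n(k)$ so that these three errors are below $1/k$ and the perturbation has $C^{r_k}$ norm below $2^{-k}\min(z,1-z)$. Perform all the perturbations simultaneously. Their sum converges in $C^r$, or in every $C^s$ if $r=\infty$. It defines a $C^r$ map $f:[0,1]\to[0,1]$ extending $F$.

Each $\nu_k$ is carried by $Y_k\cup\bigcup_jI_j$, so the other perturbations do not affect it. Since $\lim H_k=\beta h(\mu_1)+\tau\ge h$, the sequence $(\nu_k)$ has the required limits. ∎

## References

- **[BK]** M. Brin, A. Katok, *On local entropy*, Lecture Notes in Math. 1007 (1983), 30–38.
- **[B1]** D. Burguet, *Symbolic extensions in intermediate smoothness on surfaces*, Ann. Sci. Éc. Norm. Supér. 45 (2012), 337–362.
- **[B2]** D. Burguet, *Existence of measures of maximal entropy for $C^r$ interval maps*, Proc. Amer. Math. Soc. 142 (2014), 957–968.
- **[B3]** D. Burguet, *Maximal measure and entropic continuity of Lyapunov exponents for $C^r$ surface diffeomorphisms with large entropy*, Ann. Henri Poincaré 25 (2024), 1485–1510.
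- **[BLT]** D. Burguet, G. Liao, Y. Tong, *Entropic continuity of Lyapunov exponents in arbitrary dimension*, arXiv:2611.34165.
- **[Bz]** J. Buzzi, *Discontinuity of Lyapunov exponents vs entropy for smooth surface diffeomorphisms*, arXiv:2606.30956.
- **[BCS]** J. Buzzi, S. Crovisier, O. Sarig, *Continuity properties of Lyapunov exponents for surface diffeomorphisms*, Invent. Math. 230 (2022), 767–849.
- **[DL1]** A. Delplanque, H. Li, *Continuity of Lyapunov exponents for $C^r$ one-dimensional maps*, arXiv:2510.18804.
- **[DL2]** A. Delplanque, H. Li, *Strong positive recurrence for strongly entropy expanding maps*, arXiv:2610.29814.
- **[DT]** N. Dobbs, M. Todd, *Free energy and equilibrium states for families of interval maps*, arXiv:1512.09245.
- **[DM]** T. Downarowicz, A. Maass, *Smooth interval maps have symbolic extensions: the antarctic theorem*, Invent. Math. 176 (2009), 617–636.
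- **[DN]** T. Downarowicz, S. Newhouse, *Symbolic extensions and smooth dynamical systems*, Invent. Math. 160 (2005), 453–499.
- **[KH]** A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.
- **[Li]** H. Li, *Entropy continuity of Lyapunov exponents for non-flat 1-dimensional maps*, arXiv:2412.19007.
- **[LTTY]** G. Liao, H. Tao, Y. Tong, J. Yang, *Continuity properties of partial entropy*, arXiv:2605.13273.
- **[N]** S. Newhouse, *Entropy and volume*, Ergodic Theory Dynam. Systems 8* (1988), 283–299.
- **[R1]** D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978), 83–87.
- **[R2]** D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979), 27–58.
- **[Si]** K. Sigmund, *On dynamical systems with the specification property*, Trans. Amer. Math. Soc. 190 (1974), 285–299.
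- **[W]** P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
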